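\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\def\d{{\rm d}}
\def\Ai{{\rm Ai}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Huge\bf Spin 2 Spectrum\\
\vskip0.3cm
along the Baryonic Branch}
\vskip1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
We find analytically the masses of the spin 2 glueballs far along the
baryonic branch of the Klebanov-Strassler theory, in every
representation $(j,\ell)$ of $SU(2)\times SU(2)$. For all values of the
branch parameter $U$ we prove the sharp bound $m>(2j+1)m_*$, where
$m_*^2$ is an explicit multiple of $U$. At large $U$ we derive a closed
mass formula with an error that is uniform in the radial quantum number
$n$. The low levels accumulate at the bound, with spacings of relative
order $(\log U)^{-4/3}$ fixed by the zeros of the Airy function. The high
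levels grow as $m_n^2\propto Un^2/\log^2U$. These results replace the
law $m_n^2\propto Un^2$ proposed earlier. The number of spin 2 states
below a fixed multiple of $m_*$ grows as $\log^2U$, and we compute the
coefficient.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{intro}

Gauge/gravity duality turns the glueball spectrum of a strongly coupled
theory into an eigenvalue problem in classical supergravity. The
cascading theory of Klebanov and Strassler (KS) \cite{KS} has a whole
family of confining vacua with smooth duals, the baryonic branch
\cite{GHK,Butti,DKS}. The vacua are labeled by a real parameter $U$,
which vanishes at the KS point. One can therefore ask how the masses of
the bound states depend on the vacuum. The difficulty is that the
backgrounds with $U\neq0$ are not known in closed form.

Dymarsky and Melnikov \cite{DM} studied the multiplet of the
$SU(2)\times SU(2)$ singlet graviton along the branch. From numerical
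data and a semiclassical estimate they concluded that
$m_n^2\propto Un^2$ at large $U$. Maldacena and Martelli \cite{MM} later
described the geometry at large $U$ by matched asymptotic expansions. It
is a resolved conifold with a long fivebrane throat, and the throat is
the Chamseddine-Volkov/Maldacena-N\'u\~nez (MN) solution \cite{MN}. The
spin 2 spectrum of the MN solution is continuous above a gap \cite{BHM}.
The work closest to the present one is that of Elander and Piai
\cite{EP}. They computed the singlet spectrum on the branch numerically
and found a dense band of states above the MN threshold, which they
related to the deconstruction of a two-sphere \cite{MM,AD}. Non-singlet
modes were studied at the KS point in \cite{PKKL}, and harmonics on the
two-sphere of the MN solution in \cite{APT}. To our knowledge neither an
analytic mass formula nor the non-singlet spectrum has been obtained far
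along the branch.

In this work we solve the large $U$ problem for all spin 2 states of the
supergravity theory. We take $U>0$, since $U\to-U$ exchanges the two
$SU(2)$ factors. Let $j$ be the spin associated with the three-sphere
surrounding the fivebranes, and $\ell$ the spin associated with the
two-sphere they wrap, $j-\ell\in\mathbb{Z}$. In the mass units of
\cite{DM} the answer depends on two quantities,
\begin{equation}
\label{scales}
m_*^2=\frac{U}{3\cdot2^{4/3}}\,,\qquad
T=\frac32\log(U\log U)+\log\frac9{16}+o(1).
\end{equation}
The second one is the length of the throat. It is defined precisely in
section \ref{background}.

Our first result holds at every point of the branch. Each spin 2 state
satisfies
\begin{equation}
\label{gap}
m>(2j+1)\,m_*\,.
\end{equation}
Moreover, for each singlet level $m_n^2$ is strictly increasing in $U$,
while $m_n^2/U$ is strictly decreasing.

The main result is the spectrum at large $U$. Let $-\alpha_n$ be the
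$n$-th zero of the Airy function. The multiplets in the representation
$(j,\ell)$ can be labeled by $n=1,2,\ldots$ and
$\mu=-\min(j,\ell),\ldots,\min(j,\ell)$ in such a way that
\begin{equation}
\label{main}
\frac{m^2}{m_*^2}=(2j+1)^2+\frac{G}{T}\,\cosh^2\theta_n
\left[1+O\!\left(\frac1T\right)\right],
\end{equation}
where $G$ and $\theta_n>0$ are given by
\begin{equation}
\label{theta}
G=1+2\ell(\ell+1)-2\mu^2,\qquad
\sinh\theta_n-\frac{\theta_n}{\cosh\theta_n}
=\frac{4\,\alpha_n^{3/2}}{3\sqrt{GT}}\,.
\end{equation}
The constant in the error term depends only on $j$ and $\ell$, and not
on $n$. At fixed $n$ the formula becomes
\begin{equation}
\label{airy}
\frac{m^2}{m_*^2}=(2j+1)^2+\frac GT
+\frac{(4G^2)^{1/3}\,\alpha_n}{T^{4/3}}+O(T^{-5/3}),
\end{equation}
so the bound (\ref{gap}) is sharp in every representation. For
$n\gg\sqrt T$ the second term of (\ref{main}) is asymptotic to
$4\pi^2n^2/T^2$. Thus the law $m_n^2\propto Un^2$ holds in neither
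regime.

The plan is the following. In section \ref{background} we compare the
backgrounds with the MN solution and obtain inequalities that take the
place of an explicit solution. In section \ref{graviton} we derive the
radial equations for all harmonics and estimate their potentials.
Section \ref{massgap} contains the results valid for all $U$, and
section \ref{largeU} the proof of (\ref{main}). In section \ref{density}
we refine the large $n$ asymptotics and count the states in all
representations together. Section \ref{discussion} is a discussion.

\section{Baryonic Branch Backgrounds}
\label{background}

We use the variables of \cite{MM}; see also \cite{CNP,BDK}. Primes denote
derivatives, and
$$s=\sinh t,\qquad q=t\coth t-1 .$$
Up to a constant factor, the string frame metric is
\begin{align}
\label{metric}
\d s^2&=\frac{4m_*^2}{\sqrt{e^{-2\Phi}-1}}\,\d x_{1,3}^2
+e^{2\Phi}\sqrt{e^{-2\Phi}-1}\;\d s_6^2,\\
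\label{metric6}
\d s_6^2&=c'\left(\d t^2+(g^5)^2\right)
+P\sum_{i=1}^2(e_i+a\epsilon_i)^2
+\frac{c^2-q^2}{P}\sum_{i=1}^2\epsilon_i^2,
\end{align}
where
$$P=c\coth t-q,\qquad a=\frac{c}{sP}\,.$$
Here $e_i$ and $\epsilon_i$ are the usual invariant forms of the two
$SU(2)$ factors, and $g^5$ is the invariant 1-form on $T^{1,1}$. The
coefficient $4m_*^2$ fixes the unit of mass. The function $c$ and a
second function $w$, called $\sqrt f$ in \cite{MM}, satisfy
\begin{equation}
\label{bps}
ww'=2s^2c,\qquad c'=\frac{s^2(c^2-q^2)}{w^2}\,,\qquad
c\simeq\gamma^2t,\quad w\simeq\gamma t^2\quad(t\to0).
\end{equation}

For every $\gamma\ge1$ the solution is smooth at the tip and exists for
all $t$, and for $\gamma>1$ it is asymptotically conical. This was proved
by Foscolo and Garcia-Fernandez \cite[Theorem A]{FGF}, who also report an
independent proof by Podest\`a and Raffero. The parameter $U$ is defined
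by the asymptotics \cite{MM}
\begin{equation}
\label{uv}
c\simeq\frac2U\,e^{2t/3},\qquad
w\simeq\frac{\sqrt3}{2\sqrt U}\,e^{4t/3}\qquad(t\to\infty).
\end{equation}
The dilaton is
\begin{equation}
\label{dilaton}
e^{2\Phi}=\frac{E_\infty}{E}\,,\qquad E=\frac{c^2-q^2}{w}\,,\qquad
E_\infty=E(\infty)=\frac{8}{\sqrt3\,U^{3/2}}\,.
\end{equation}

Set $p=w'/w$. Three identities follow from (\ref{bps}) by
differentiation:
\begin{equation}
\label{identities}
E'=-\frac{(q^2)'}{w}\,,\qquad
\left(\frac{s^2}{p}\right)'=\frac{s^2}{2}\left(3+\frac{q^2}{c^2}\right),
\qquad
\frac{c'}{c}=\frac p2\left(1-\frac{q^2}{c^2}\right).
\end{equation}
At $t=0$ we have $E=\gamma^3$ and $s^2/p=0$. We will also need
\begin{equation}
\label{rho}
D=E-E_\infty=\int_t^\infty\frac{(q^2)'}{w}\,\d t,\qquad
\rho=c'\left(1-e^{2\Phi}\right)=\frac{s^2D}{w}\,.
\end{equation}
The value $\gamma=1$ gives the MN solution, which we mark by the
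subscript $0$. It has $E_\infty=0$ and
\begin{equation}
\label{mn}
c_0=t,\quad w_0=s\sqrt N,\quad D_0=\frac{\sqrt N}{s}\,,\quad
p_0=\frac{2t}{N}\,,\quad P_0=\rho_0=1,\qquad N=t^2-q^2 .
\end{equation}
Since $t-1<q<t$, we have $0<N<2t$. At large $t$, $N=2t-1$ up to
exponentially small terms.

The solutions are ordered by $\gamma$. Comparison arguments of this kind
were used in \cite{FGF} to prove completeness and the monotonicity of the
asymptotic dilaton. We need a quantitative version. Let hats refer to a
second solution with $\hat\gamma>\gamma\ge1$. Near $t=0$ we have
$\hat w>w$ and $\hat E>E$. As long as $\hat w>w$, the difference
$\hat E-E$ increases by (\ref{identities}). Then $c^2=q^2+wE$ gives
$\hat c>c$, and $\hat w^2-w^2$ increases by (\ref{bps}). The inequalities
can therefore never fail. With the last two identities in
(\ref{identities}) we obtain, for all $t>0$,
\begin{equation}
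\label{order}
\hat w>w,\qquad \hat c>c,\qquad \hat p>p,\qquad
\hat c'/\hat c>c'/c .
\end{equation}
We also obtain $\hat E_\infty-E_\infty\ge\hat\gamma^3-\gamma^3$. Since
$w\ge w_0$, the function $E_\infty=\gamma^3-D(0)$ is continuous in
$\gamma$ by dominated convergence. Hence $U$ decreases from $\infty$ to
$0$ as $\gamma$ runs from $1$ to $\infty$.

Now compare a background on the branch with the MN solution. Define
\begin{equation}
r=\frac{w}{w_0}\,,\qquad y=\frac ct\,,\qquad
X=\frac{E_\infty w_0}{t^2}\,.
\end{equation}
By (\ref{order}) the functions $r$ and $y$ are increasing and larger
than one, and $p/p_0=y/r^2>1$. Furthermore,
\begin{equation}
\label{wD}
wD=\int_t^\infty(q^2)'(\tilde t\,)
\exp\left(-\int_t^{\tilde t}p\right)\d\tilde t\;\le\;w_0D_0=N .
\end{equation}
Inserting this into $c^2=q^2+wD+E_\infty w$ gives
\begin{equation}
\label{y}
\frac{q^2}{t^2}+rX\le y^2\le1+rX .
\end{equation}
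In particular $r^4\le y^2\le r(1+X)$. In the other direction,
$c\ge\sqrt{E_\infty w}$ and (\ref{bps}) give
$w^{3/2}\ge3\sqrt{E_\infty}\int_0^ts^2$, while $w_0^2\le4t\int_0^ts^2$.
Altogether,
\begin{equation}
\label{rbounds}
\max\left(1,\frac{9X}{16}\right)\le r^3\le1+X,\qquad
1\le\frac{p}{p_0}\le y\le(1+X)^{2/3}.
\end{equation}

To estimate $\rho$, use $\xi=D_0(\tilde t\,)/D_0(t)$ as the integration
variable in (\ref{rho}):
\begin{equation}
\label{average}
\rho(t)=\frac1{r(t)}\int_0^1\frac{\d\xi}{r(\tilde t\,)}\,,\qquad
\tilde t\ge t .
\end{equation}
The product $XD_0=E_\infty(1-q^2/t^2)$ decreases, because
$q/t=\coth t-1/t$ increases. Hence $X(\tilde t\,)\le X(t)/\xi$. Since $r$
is increasing and $1/r\ge1-\sqrt X$, we find
\begin{equation}
\label{rhobounds}
1-3\sqrt X\le\rho\le r^{-2}.
\end{equation}

The distance from the MN solution is thus controlled by the explicit
function $X$. It grows from $E_\infty$ to infinity, since
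$X'/X=2t/N-2/t>0$. For large $U$ we define the length of the throat by
\begin{equation}
\label{Tdef}
X(T)=1 .
\end{equation}
This gives $e^T=\frac{\sqrt6}{8}(UT)^{3/2}\left(1+O(1/T)\right)$, and
hence (\ref{scales}).

From now on $C$ denotes positive constants independent of $U$ and $t$.
The ratio of $X$ to $E_\infty e^t(1+t)^{-3/2}$ lies between two positive
constants. Therefore $X\le Ce^{(t-T)/2}$ for $t\le T$, and
$X\ge C^{-1}e^{(t-T)/2}$ for $t\ge T$. In terms of
$$\omega(t)=e^{(t-T)/4}$$
the inequalities (\ref{rbounds}) and (\ref{rhobounds}) imply
\begin{equation}
\label{wall}
1-C\omega\le\rho\le\min(1,C/\omega)\quad(t>0),\qquad
y\le1+C\omega\quad(t\le T).
\end{equation}

\section{Graviton Equations}
\label{graviton}

In any warped background with four-dimensional Poincar\'e symmetry, a
transverse traceless perturbation of the Minkowski metric decouples from
the other fields. It obeys the massless ten-dimensional wave equation in
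the Einstein frame, whatever its dependence on the internal coordinates
\cite{BE}. For the metric (\ref{metric}), the internal profile $h$ of a
mode of mass $m$ therefore satisfies
\begin{equation}
\label{wave}
-e^{-2\Phi}\,\nabla\cdot\left(e^{2\Phi}\nabla h\right)
=\lambda\left(1-e^{2\Phi}\right)h,\qquad \lambda=\frac{m^2}{4m_*^2}\,,
\end{equation}
where $\nabla$ refers to $\d s_6^2$.

Let $iJ_k$ and $iL_k$ be the invariant vector fields on the two $SU(2)$
factors dual to $e_k$ and $\epsilon_k$. Functions on $T^{1,1}$ are
functions on $SU(2)\times SU(2)$ annihilated by $J_3+L_3$. The
representation $(j,\ell)$ occurs among them once for each eigenvalue
$\mu=-\min(j,\ell),\ldots,\min(j,\ell)$ of $L_3$. In this representation
$h$ is a vector-valued function of $t$, and we treat $\mu$ as a diagonal
matrix. Inverting (\ref{metric6}) we get
$$|\nabla h|^2=\frac{|h'|^2+|\mu h|^2}{c'}
+\frac1P\sum_{i=1}^2|J_ih|^2
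+\frac{P}{c^2-q^2}\sum_{i=1}^2|(L_i-aJ_i)h|^2 .$$
The measure $e^{2\Phi}\sqrt{g_6}$ is proportional to $c'w$, so
(\ref{wave}) becomes
\begin{equation}
\label{radial}
-\frac1w\,(wh')'+\Big[\mu^2+\beta\left(j(j+1)-\mu^2\right)
+\sigma\,\Gamma\Big]h=\lambda\rho\,h,
\end{equation}
where
\begin{equation}
\Gamma=\sum_{i=1}^2(L_i-aJ_i)^2\ge0,\qquad \beta=\frac{c'}{P}\,,\qquad
\sigma=\frac{c'P}{c^2-q^2}=\frac p2\left(\coth t-\frac qc\right).
\end{equation}
As a check of the normalization, take the KS limit $U\to0$, where
$w\simeq E_\infty^{1/3}\left[\frac34(\sinh2t-2t)\right]^{2/3}$. Then
$$\lambda\rho\to\frac{m^2\sinh^2t}{(\sinh2t-2t)^{2/3}}
\int_t^\infty\frac{(x\coth x-1)(\sinh2x-2x)^{1/3}}{\sinh^2x}\,\d x,$$
and for singlets (\ref{radial}) is the KS equation as normalized in
\cite{DM}.

The substitution $\Psi=\sqrt w\,h$ brings (\ref{radial}) to the
Schr\"odinger form
\begin{equation}
\label{schr}
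-\Psi''+W\Psi=\left(\tfrac14+k^2\right)\rho\,\Psi,\qquad
\frac{m^2}{m_*^2}=(2j+1)^2+4k^2,
\end{equation}
with the matrix potential
\begin{align}
\label{W}
W&=V+(1-\rho)\mu^2+(\beta-\rho)\left(j(j+1)-\mu^2\right)+\sigma\,\Gamma,\\
\label{V}
V&=\frac{p^2}{4}\left[1-2\left(\frac1p\right)'\right]
=p\coth t-\frac{p^2}{4}\left(2+\frac{q^2}{c^2}\right).
\end{align}
We first bound each term of (\ref{W}) from below.

For the MN solution put $b=1-t^2/s^2>0$, so that $N=2q+b$. Then
(\ref{V}) gives
\begin{equation}
\label{V0}
V_0=\frac14+\frac{b\,(4q-b)}{4N^2}\,.
\end{equation}
From $tq'=q+b$ and $tb'=2q(1-b)$ we get $t(4q-b)'=2q+4b+2qb>0$. Since
$4q-b$ vanishes at $t=0$, it follows that $V_0>1/4$ everywhere. At the
two ends, $V_0(0)=1/3$ and $V_0=\frac14+\frac1{4t}+O(t^{-2})$.

For a general background, (\ref{identities}) gives
$$\frac1{p_0}-\frac1p=\frac12\int_0^t
\frac{\sinh^2(t-v)}{\sinh^2t}\,F(t-v)\,\d v,\qquad
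F=\frac{q^2}{t^2}\left(1-\frac1{y^2}\right).$$
At fixed $v$ both factors in the integrand are nonnegative and increase
with $t$. Hence $(1/p)'\le(1/p_0)'$, and the first form of (\ref{V})
shows that $V\ge(p/p_0)^2V_0\ge V_0$.

Next, (\ref{order}) gives $\sigma\ge\sigma_0=1/N$ and $0<a\le a_0=t/s$.
Finally, by (\ref{wD}),
$$\frac\rho\beta=\frac{P\,wD}{c^2-q^2}\le\frac{NP}{c^2-q^2}\le1 .$$
The last step holds because $(c^2-q^2)/P$ equals $N$ at $c=t$, and its
derivative with respect to $c$ is
$\left[(c^2+q^2)\coth t-2cq\right]/P^2>0$. Collecting the terms, we have
for all $U$ and $t$
\begin{equation}
\label{Wlower}
W\ge V_0+\frac{\Gamma}{N}>\frac14\,.
\end{equation}

Inside the throat these bounds are almost saturated. Since $P\ge c-q$,
$$\beta\le\frac p2\left(1+\frac qt\right)=\frac{p}{p_0}\,\frac{1}{t-q}\,.$$
Together with (\ref{rbounds}), (\ref{wall}) and the second form of
(\ref{V}), this gives for $1\le t\le T$
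\begin{equation}
\label{throat}
V=\frac14+\frac1{4t}+O(t^{-2}+\omega),\quad
\sigma=\frac1{2t}+O(t^{-2}+\omega),\quad
\beta=1+O(t^{-2}+\omega).
\end{equation}

Now fix $(j,\ell)$. Then $\Gamma=\ell(\ell+1)-\mu^2+O(t/s)$, so the
components of $\Psi$ decouple away from the tip. Each of them sees a
repulsive Coulomb potential of strength
$$g=\frac G4=\frac14+\frac{\ell(\ell+1)-\mu^2}{2}\ge\frac14\,.$$
More precisely, there is a constant $K\ge1$, depending only on $j$ and
$\ell$, such that $1-K\omega\le\rho\le K/\omega$ and
\begin{align}
\label{Wminus}
W&\ge W_-=\frac14+\frac{g}{t+K}&&(t>0),\\
\label{Wplus}
W&\le W_+=\frac14+\frac gt+\frac{K}{t^2}+K\omega&&(1\le t\le T).
\end{align}
The second inequality follows from (\ref{throat}). For the first one,
(\ref{Wlower}) gives $W\ge\frac14+g/t-C/t^2$ for $t\ge1$, which implies
(\ref{Wminus}) once $t$ and $K$ exceed $8C$. On the remaining bounded
interval $V_0-\frac14$ has a positive minimum, and it suffices to
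enlarge $K$.

\section{Mass Gap and Dependence on $U$}
\label{massgap}

Glueballs are the solutions of (\ref{schr}) that are regular at the tip
and normalizable at infinity. The eigenvalues $\frac14+k^2$ are the
min-max values of
\begin{equation}
\label{rayleigh}
\frac{\int\left(|\Psi'|^2+\Psi^\dagger W\Psi\right)\d t}
{\int\rho\,|\Psi|^2\,\d t}
\end{equation}
over functions with compact support in $0<t<\infty$. Indeed, the tip has
codimension three, so such functions are dense among the regular ones in
the energy norm. The spectrum is discrete, because $W>1/4$ and
$\rho\to0$ at infinity.

By (\ref{Wlower}) and $\rho\le1$, the quotient (\ref{rayleigh}) is larger
than $1/4$ on every eigenfunction. Thus $k^2>0$, which proves
(\ref{gap}).

For singlets the quotient equals
$$\frac{\int w\,h'^2\,\d t}{\int s^2D\,h^2\,\d t}\,.$$
Take two points $\hat U<U$ of the branch. By (\ref{order}) the ratio
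$\hat w/w$ is larger than one and increasing. By (\ref{uv}) its limit is
$(U/\hat U)^{1/2}$. Hence $\hat w/w$, and by (\ref{rho}) also $D/\hat D$,
lies strictly between $1$ and $(U/\hat U)^{1/2}$. The min-max principle
gives $\lambda_n<\hat\lambda_n<(U/\hat U)\lambda_n$, that is,
\begin{equation}
\label{monotone}
1<\frac{m_n^2(U)}{m_n^2(\hat U)}<\frac{U}{\hat U}\,,\qquad 0<\hat U<U .
\end{equation}
This is the monotonicity stated in the introduction.

\section{Spectrum at Large $U$}
\label{largeU}

By (\ref{wall}) the weight $\rho$ drops from one to zero at $t=T+O(1)$.
We will show that this acts as a hard wall, whose position is known up to
$O(1)$ at all energies. The tools are the min-max principle, the Sturm
comparison theorem and Langer's Airy function ansatz \cite{Olver}.
Throughout the section $(j,\ell)$ is fixed, $T$ is large, and all
constants are independent of $T$ and $k$.

For $k>0$ define
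\begin{equation}
S(k,x)=\int_0^x\left(k^2-\frac gt\right)_+^{1/2}\d t,\qquad
\nu(k,x)=\#\left\{n:\ \tfrac23\alpha_n^{3/2}\le S(k,x)\right\},
\end{equation}
where $(\cdot)_+$ is the positive part. For each $\mu$ consider the two
scalar problems obtained from (\ref{schr}) by replacing $W$ with $W_-$ on
$(0,\infty)$, or with $W_+$ on $(1,T)$, with Dirichlet conditions. Let
$n_\mp(k)$ be their numbers of eigenvalues up to $\frac14+k^2$. By the
min-max principle, the corresponding number for (\ref{schr}) lies between
$\sum_\mu n_+(k)$ and $\sum_\mu n_-(k)$. Our goal is to prove that for
all $k>0$
\begin{equation}
\label{goal}
n_-(k)\le\nu(k,T+C),\qquad n_+(k)\ge\nu(k,T-C).
\end{equation}

One remark will be used twice. Since
$\frac23\alpha_n^{3/2}=\pi n+O(1)$, we have $\nu=S/\pi+O(1)$. If $k$ is
larger than a fixed $k_0>0$, then $\partial_xS\ge k/\sqrt2$ for
$x\ge2g/k_0^2$. In this range of $k$ it is enough to prove (\ref{goal})
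up to an additive error $O(k)$, because such an error is absorbed by
increasing $C$.

We begin with the comparison function. Let $\zeta(x)$ be the smooth
increasing solution of $\zeta\zeta'^2=k^2-g/x$ that vanishes at
$x=g/k^2$. The function $A_k=\zeta'^{-1/2}\Ai(-\zeta)$ solves exactly
\begin{equation}
\label{langer}
A_k''+Q_kA_k=0,\qquad Q_k(x)=k^2-\frac gx+\frac12\{\zeta,x\},
\end{equation}
where $\{\zeta,x\}=\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2$ is the
Schwarzian derivative. It has exactly $\nu(k,x)$ zeros in $(0,x]$.

By scaling, $\zeta=(g/k)^{2/3}Z(v)$ with $v=k^2x/g$ and $ZZ'^2=1-1/v$.
The function $Z$ is analytic with $Z'>0$ for all $v>0$, including the
turning point. Near zero it is an analytic function of $\sqrt v$ with
nonzero derivative, so $v^2\{Z,v\}\to3/8$. At infinity
$Z\simeq(3v/2)^{2/3}$ and $v^2\{Z,v\}\to5/18$. Thus $v^2\{Z,v\}$ is
bounded, and there is an absolute constant $B$ such that
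\begin{equation}
\label{B}
\left|Q_k(x)-k^2+\frac gx\right|\le\frac{B}{x^2}\qquad(k,x>0).
\end{equation}
The point of this estimate is that a term of order $1/x^2$ can be
absorbed by a constant shift of the Coulomb potential.

We now prove the first inequality in (\ref{goal}). Since $\nu$ is
nondecreasing in $k$, we may assume that $k$ corresponds to the $n$-th
eigenvalue. The eigenfunction vanishes at $t=0$ and at $n-1$ interior
points. It solves $\Psi''+Q_-\Psi=0$ with
\begin{equation}
\label{Qminus}
Q_-=\left(\tfrac14+k^2\right)\rho-W_-\le k^2-\frac{g}{t+K}\le Q_k(t+d_1),
\qquad d_1=K+\frac Bg\,.
\end{equation}

Suppose that $k\le1/2$. Choose $T_1=T+O(1)$ so that $\rho\le3/8$ for
$t\ge T_1$. In that region $Q_-\le-1/16$, so the decaying solution has no
zeros and satisfies $\Psi'/\Psi\le-1/4$. Replace $\Psi$ for $t>T_1$ by
the solution of $\Psi''+Q_k(t+d_1)\Psi=0$ with the same value and slope
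at $T_1$. Since $Q_k\ge-C/T$ there, the new function vanishes before
$T_1+5$. It has $n+1$ zeros in $[0,T_1+5]$, and the coefficient in its
equation is everywhere at most $Q_k(t+d_1)$. By Sturm's theorem
$A_k(t+d_1)$ has at least $n$ zeros in this interval. Hence
$n\le\nu(k,T_1+5+d_1)$.

Suppose next that $k>1/2$. By (\ref{Qminus}), $\Psi$ has at most
$\nu(k,T+d_1)$ zeros in $(0,T]$. Beyond $T$ we have
$Q_-\le2Kk^2/\omega-\frac14$, which is negative for $t>T+C\log(2+k)$.
Applying Sturm's theorem on unit intervals, we find for any $R\ge T$
\begin{equation}
\label{tail}
\#\{\mbox{zeros with }t>R\}\le Ck\,e^{-(R-T)/8}+C\log(2+k).
\end{equation}
For $R=T$ this is $O(k)$, and the remark above completes the proof of the
first inequality.

For the second inequality we construct trial functions. On $[1,T]$,
$$Q_+=\left(\tfrac14+k^2\right)\rho-W_+
\ge k^2(1-K\omega)-\frac gt-\frac K{t^2}-2K\omega .$$
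The exponential terms can be compensated by a bounded change of the
coordinate. Put
$$x(t)=t-d_2-4u,\qquad u=128K\omega,\qquad d_2=\frac{2B+K+1}{g}\,,$$
and work on the interval from $t_1=2d_2+4+256g$ to $T_2=T-4\log(256K)$.
On this interval
$$u\le\tfrac12,\qquad x'=1-u,\qquad \{x,t\}\le-\frac u{16}\,,\qquad
x\ge\frac t2\ge128g .$$
The function $\tilde A=x'^{-1/2}A_k(x(t))$ solves
$\tilde A''+\tilde Q\tilde A=0$ with
\begin{align*}
\tilde Q=x'^2Q_k(x)+\tfrac12\{x,t\}
&\le k^2(1-u)-(1-2u)\frac gx+\frac B{x^2}-\frac u{32}\\
&\le k^2(1-u)-\frac gx+\frac B{x^2}-2K\omega .
\end{align*}
Moreover $g/x-g/t\ge gd_2/(xt)\ge B/x^2+(K+1)/t^2$. Therefore
$Q_+-\tilde Q\ge1/t^2$. If $\phi=\chi\tilde A$ vanishes at the ends of a
subinterval, integration by parts over that subinterval gives
\begin{equation}
\label{trial}
\int\left(\phi'^2-Q_+\phi^2\right)\d t\le
\int\left(\chi'^2-\frac{\chi^2}{t^2}\right)\tilde A^2\,\d t .
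\end{equation}

Take $\chi=1$ between two consecutive zeros of $\tilde A$. Then
(\ref{trial}) is negative. These trial functions have disjoint supports,
so
$$n_+(k)\ge\nu(k,x(T_2))-\nu(k,x(t_1))-1 .$$
For $k$ above any fixed $k_0$ the last two terms are $O(k)$, and the
remark applies.

For small $k$ we must recover the one missing state. The function $A_k$
has no zeros for $x\le g/k^2$. By the asymptotics of the Airy function,
$$A_k(x)/A_k(1)\to x^{1/4}e^{2\sqrt g\,(\sqrt x-1)}\qquad(k\to0),$$
uniformly on compact subsets of $x>0$. The limit grows faster than any
power. Also $d_2\le t-x\le d_2+2$ and $\frac12\le x'\le1$. We can
therefore fix $t_2$, and then $k_0$, independently of $T$, so that for
$k\le k_0$ we have $\nu(k,t_2)=0$ and
$$\int_{t_1+1}^{t_2}\frac{\tilde A^2}{t^2}\,\d t
>\int_{t_1}^{t_1+1}\tilde A^2\,\d t .$$
With $\chi=\min(t-t_1,1)$, the interval from $t_1$ to the first zero of
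$\tilde A$ now gives one more trial function for which (\ref{trial}) is
negative. Hence $n_+(k)\ge\nu(k,x(T_2))$, and (\ref{goal}) is proved.

It remains to pass from the counting functions to the masses. Define
$\kappa_n(x)$ by $S(\kappa_n,x)=\frac23\alpha_n^{3/2}$, so that
$\nu(k,x)$ counts the $\kappa_n(x)\le k$. By (\ref{goal}), the $i$-th
value of $k$ in the spectrum of (\ref{schr}) lies between the $i$-th
elements of the lists $\{\kappa_n(T+C)\}$ and $\{\kappa_n(T-C)\}$. Here
each list is taken over all $(\mu,n)$ and arranged in increasing order.
For $\eta\ge1$,
$$S(k/\eta,\eta x)=\int_0^x\left(k^2-\frac{\eta g}{t}\right)_+^{1/2}\d t
\le S(k,x)\le S(k,\eta x).$$
It follows that $\kappa_n(x)/\eta\le\kappa_n(\eta x)\le\kappa_n(x)$. The
eigenvalues can thus be labeled by $(\mu,n)$ so that
\begin{equation}
k=\kappa_n(T)\left[1+O(1/T)\right]
\end{equation}
uniformly in $n$. Finally, the integral $S$ is elementary:
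$$k^2=\frac gT\cosh^2\theta\quad\Longrightarrow\quad
S(k,T)=\sqrt{gT}\left(\sinh\theta-\frac{\theta}{\cosh\theta}\right).$$
With (\ref{schr}) and $G=4g$ this proves (\ref{main}) and (\ref{theta}).
The expansion (\ref{airy}) follows from
$\sinh\theta-\theta/\cosh\theta=\frac23\theta^3+O(\theta^5)$.

\section{Density of States}
\label{density}

The quantity followed along the branch in \cite{DM} is the coefficient
$c_2=\lim_{n\to\infty}m_n^2/n^2$ of the singlet tower. We can compute it
to one order beyond (\ref{main}). At fixed $U$ the potential $V$ is
bounded on $[0,R]$, and $\rho$ is positive and continuous. By Sturm's
theorem a solution has $\frac k\pi\int_0^R\sqrt\rho\,\d t+o(k)$ zeros
there. The remaining zeros are bounded by (\ref{tail}), which used only
that the potential exceeds $1/4$. Letting $k\to\infty$ and then
$R\to\infty$, we obtain the usual semiclassical expression
\begin{equation}
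c_2=\frac{4\pi^2m_*^2}{{\cal L}^2}\,,\qquad
{\cal L}=\int_0^\infty\sqrt\rho\;\d t .
\end{equation}
By (\ref{wall}), ${\cal L}=T+O(1)$.

To find the constant we need the shape of the wall. The exact equation
for $r$ is $(r^2)'=2p_0(y-r^2)$. Let $U\to\infty$ at fixed $\tau=t-T$.
Then $p_0\to1$, $q/t\to1$ and $X\to e^\tau$. By (\ref{rbounds}), $r$ and
$r'$ are uniformly bounded on compact sets of $\tau$. By (\ref{y}), every
subsequential limit satisfies
\begin{equation}
\label{limit}
\frac{\d(r^2)}{\d\tau}=2\left(\sqrt{1+re^\tau}-r^2\right),\qquad
1\le r^3\le1+e^\tau .
\end{equation}
For $\tau\le0$ the derivative of the right hand side with respect to
$r^2$ is at most $-3/2$. Two different solutions would therefore separate
without bound as $\tau\to-\infty$, so the limit is unique. Substitution
shows that it is
$$e^\tau=6z\sqrt{1+z}\,,\qquad r=\frac{1+3z/2}{\sqrt{1+z}}\,,\qquad
0<z<\infty .$$
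In (\ref{average}) we have $\xi\to e^{\tau-\tilde\tau}$, and the integral
gives
\begin{equation}
\rho\to\frac{1+z}{1+3z/2}\left[1-z\log\left(1+\frac1z\right)\right].
\end{equation}
This limit is the warped resolved conifold of \cite{PZT}, as expected
from \cite{MM}. The bounds (\ref{wall}) justify dominated convergence in
${\cal L}-T$, which tends to
\begin{equation}
\Delta=\int_0^\infty\frac{\d z}{z}\left\{
\sqrt{\frac{1+3z/2}{1+z}\left[1-z\log\left(1+\frac1z\right)\right]}
-\frac1{1+6z}\right\}.
\end{equation}
We conclude that
\begin{equation}
\label{c2}
c_2=\frac{2^{2/3}\pi^2\,U}{3\left(T+\Delta+o(1)\right)^2}
\simeq\frac{2^{8/3}\pi^2}{27}\,\frac{U}{\log^2U}\,.
\end{equation}

Next we count all spin 2 states of mass at most $m$, with their
$SU(2)\times SU(2)$ degeneracies but without the five polarizations. Call
this number $N_{\rm tot}(m)$, and keep $m/m_*$ fixed as $U\to\infty$. By
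(\ref{gap}) only the finitely many $j$ with
$4k^2=m^2/m_*^2-(2j+1)^2>0$ contribute. For each $(j,\ell)$ we must count
the nonpositive directions of
$$\int\left(|\Psi'|^2-\Psi^\dagger Q\Psi\right)\d t,\qquad
Q=\left(\tfrac14+k^2\right)\rho-W,$$
now with estimates that are uniform in $\ell$.

Since $0<a<1$ and $|\mu|\le j$, we have $\Gamma=\ell^2+O(\ell+1)$ for all
$t$. By (\ref{wall}), (\ref{Wlower}) and $N<2t$, the matrix $Q$ is at
most $k^2$, is negative for $t>T+C$, and is negative everywhere if
$\ell>C\sqrt T$. For $\ell\le C\sqrt T$ the estimates (\ref{throat}) give
$$Q=k^2-\frac{\ell^2}{2t}+O\left(\frac{\sqrt T}{t}\right),\qquad
\sqrt T\le t\le T-\sqrt T .$$

Divide $[0,T+C]$ into intervals of length about $\sqrt T$, and impose
Dirichlet or Neumann conditions at the division points. This bounds the
count from below and from above. The end intervals contribute
$O(\sqrt T)$, and so does the choice of the boundary conditions. The
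upper and lower Riemann sums of the bounded monotone function
$(k^2-\ell^2/2t)_+^{1/2}$ also differ by $O(\sqrt T)$. The error in $Q$
changes the square root by $O(T^{1/4}t^{-1/2})$, whose integral is
$O(T^{3/4})$. For $\ell\ge j$ there are $2j+1$ components, so the number
of radial levels is
$$\frac{2j+1}{\pi}\int_0^T\left(k^2-\frac{\ell^2}{2t}\right)_+^{1/2}\d t
+O(T^{3/4}).$$

Each level has degeneracy $(2j+1)(2\ell+1)$. The representations with
$\ell<j$ contribute $O(T)$ in total. Replacing the sum over $\ell$ by an
integral costs $O(T^{3/2})$, and
$$\int_0^T\d t\int_0^\infty2\ell\,\d\ell
\left(k^2-\frac{\ell^2}{2t}\right)_+^{1/2}=\frac23\,k^3T^2 .$$
Summing over $d=2j+1$ we arrive at
\begin{equation}
\label{count}
N_{\rm tot}(m)=\frac{T^2}{12\pi}\sum_{d=1}^\infty d^2
\left(\frac{m^2}{m_*^2}-d^2\right)_+^{3/2}+O(T^{7/4}).
\end{equation}

\section{Discussion}
\label{discussion}

We have obtained the spin 2 spectrum far along the baryonic branch in all
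representations, (\ref{main}), and the bounds (\ref{gap}) and
(\ref{monotone}) on the whole branch. By supersymmetry the same masses
belong to the superpartners. For $j=\ell=0$ these include the vector mode
dual to the ${\cal R}$-current studied in \cite{DM}.

The linear growth of $m_n^2$ with $U$ at fixed $n$, found in \cite{DM},
is correct. However, the coefficient is $1/(3\cdot2^{4/3})$ for every
$n$. The estimate that led to $Un^2$ assumed that the outer turning point
stays finite as $U\to\infty$, whereas it moves out to $T+O(1)$. The
logarithm in (\ref{c2}) does not conflict with the numerical observation
that the exponent of $c_2$ tends to one.

The lightest spin 2 glueballs are not supported near the tip. The
two-sphere of the MN solution grows with $t$, and this produces the
Coulomb repulsion $g/t$. At fixed $n$ the inner turning point is
$T/\cosh^2\theta_n=T-O(T^{2/3})$. The classically allowed region is thus
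a layer at the mouth of the throat, where the potential is almost linear.
This is the origin of the Airy zeros in (\ref{airy}). The quadratic
dependence on $n$ sets in only at $n\sim\sqrt T$.

Our formulas also resolve the dense band seen in \cite{EP}. The
thresholds $(2j+1)m_*$ are those familiar from flat fivebranes, see for
example \cite{KKPR}. By (\ref{gap}), neither the tip nor the mouth of the
throat binds a state below them. In particular, all spin 2 states lighter
than $2m_*$ have $j=0$. The towers with $j=0$ start at
$m^2\simeq m_*^2\left[1+(1+2\ell(\ell+1))/T\right]$. This is the
Kaluza-Klein spectrum of a two-sphere, a strong coupling counterpart of
the fuzzy sphere spectrum of \cite{MM}.

All statements concern classical supergravity. The squared curvature
radius at the tip is proportional to $g_sM\alpha'e^{\Phi(0)}$, where $M$
is the 3-form flux, so their use in the gauge theory requires
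$g_sM\gg U^{3/4}$. The expansion parameter is $1/\log U$ and we have not
evaluated the constants in the error terms, so (\ref{main}) need not be
numerically accurate at moderate $U$. We have not treated the scalar
sector, where the fields mix and where \cite{EP} found a parametrically
light state. The inequalities of section \ref{background} may be useful
there as well.

\begin{thebibliography}{99}

\bibitem{KS} I.~R.~Klebanov and M.~J.~Strassler,
JHEP {\bf 0008} (2000) 052 [arXiv:hep-th/0007191].

\bibitem{GHK} S.~S.~Gubser, C.~P.~Herzog and I.~R.~Klebanov,
JHEP {\bf 0409} (2004) 036 [arXiv:hep-th/0405282].

\bibitem{Butti} A.~Butti, M.~Gra\~na, R.~Minasian, M.~Petrini and
A.~Zaffaroni, JHEP {\bf 0503} (2005) 069 [arXiv:hep-th/0412187].

\bibitem{DKS} A.~Dymarsky, I.~R.~Klebanov and N.~Seiberg,
JHEP {\bf 0601} (2006) 155 [arXiv:hep-th/0511254].

\bibitem{DM} A.~Dymarsky and D.~Melnikov,
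JHEP {\bf 0805} (2008) 035 [arXiv:0710.4517].

\bibitem{MM} J.~Maldacena and D.~Martelli,
JHEP {\bf 1001} (2010) 104 [arXiv:0906.0591].

\bibitem{MN} A.~H.~Chamseddine and M.~S.~Volkov,
Phys.\ Rev.\ Lett.\ {\bf 79} (1997) 3343 [arXiv:hep-th/9707176];
J.~M.~Maldacena and C.~N\'u\~nez,
Phys.\ Rev.\ Lett.\ {\bf 86} (2001) 588 [arXiv:hep-th/0008001].

\bibitem{BHM} M.~Berg, M.~Haack and W.~M\"uck,
Nucl.\ Phys.\ B {\bf 736} (2006) 82 [arXiv:hep-th/0507285];
Nucl.\ Phys.\ B {\bf 789} (2008) 1 [arXiv:hep-th/0612224].

\bibitem{EP} D.~Elander and M.~Piai,
JHEP {\bf 1706} (2017) 003 [arXiv:1703.10158];
Phys.\ Lett.\ B {\bf 772} (2017) 110 [arXiv:1703.09205].

\bibitem{AD} R.~P.~Andrews and N.~Dorey,
Nucl.\ Phys.\ B {\bf 751} (2006) 304 [arXiv:hep-th/0601098].

\bibitem{PKKL} S.~S.~Pufu, I.~R.~Klebanov, T.~Klose and J.~Lin,
``Green's functions and non-singlet glueballs on deformed conifolds,''
arXiv:1009.2763.

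\bibitem{APT} L.~Ametller, J.~M.~Pons and P.~Talavera,
``On the consistency of the ${\cal N}=1$ SYM spectra from wrapped
five-branes,'' arXiv:hep-th/0305075.

\bibitem{CNP} R.~Casero, C.~N\'u\~nez and A.~Paredes,
Phys.\ Rev.\ D {\bf 73} (2006) 086005 [arXiv:hep-th/0602027].

\bibitem{BDK} M.~K.~Benna, A.~Dymarsky and I.~R.~Klebanov,
``Baryonic condensates on the conifold,'' arXiv:hep-th/0612136.

\bibitem{FGF} L.~Foscolo and M.~Garcia-Fernandez,
``Cohomogeneity one solutions of the IIB system,'' arXiv:2609.28280.

\bibitem{BE} C.~Bachas and J.~Estes,
JHEP {\bf 1106} (2011) 005 [arXiv:1103.2800].

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions},
Academic Press (1974), chapter 11.

\bibitem{PZT} L.~A.~Pando Zayas and A.~A.~Tseytlin,
JHEP {\bf 0011} (2000) 028 [arXiv:hep-th/0010088].

\bibitem{KKPR} E.~Kiritsis, C.~Kounnas, P.~M.~Petropoulos and J.~Rizos,
``Five-brane configurations without a strong coupling regime,''
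arXiv:hep-th/0204201.

\end{thebibliography}
\end{document}
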